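\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\qed}{\hspace*{\fill}Q.E.D.\vskip12pt}
\newcommand{\PP}{{\bf P}}
\newcommand{\CC}{{\bf C}}
\newcommand{\HH}{{\bf H}}
\newcommand{\cO}{{\cal O}}

\begin{document}

\title{$K3$ surfaces and varieties of decompositions of
$4\times4\times4$ and $2\times2\times2\times2\times2$ tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the variety of presentations of a general
$4\times4\times4$ tensor as a sum of 7 tensors of rank one is
birational to a hyperk\"ahler 6-fold, the Hilbert cube of an explicit
quartic surface. Likewise, the variety of presentations of a general
$2\times2\times2\times2\times2$ tensor as a sum of 6 tensors of rank
one is birational to the Hilbert square of a $K3$ surface. These are
counterparts for ordinary tensors of the symplectic varieties of sums
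of powers found by Mukai and by Iliev and Ranestad. As an application,
quaternion multiplication has real border rank 8, and 8 is a typical
rank of real $4\times4\times4$ tensors.
\end{abstract}

The minimal presentations of a general tensor as a sum of tensors of
rank one usually move in a positive dimensional family, and the
geometry of this family is known in very few cases. In this note we
determine it birationally for two cubical formats, and find in both a
hyperk\"ahler manifold.

For symmetric tensors there are two classical examples of this kind.
Mukai \cite{M} showed that the variety of sums of powers $VSP(F,10)$ of
a general plane sextic is a $K3$ surface. Iliev and Ranestad
\cite{IR,IR2} showed that for a general cubic fourfold it is a
hyperk\"ahler fourfold. Ranestad and Voisin \cite{RV} proved that the
Hodge structure of the latter is not that of the cubic. The definition
extends to any embedded variety, see \cite{GRV}. For a tensor $f$ of
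rank $r$ we write $VSP(f,r)$ for the closure, in the Hilbert scheme of
the Segre variety, of the sets of $r$ points whose span contains $f$.

If one side of $f$ is very long, $VSP(f,r)$ is birationally just a
symmetric power of a linear section of a smaller Segre variety. For the
formats considered here this linear section is empty. These formats are
known to be exceptional one step below the generic rank: a general
$4\times4\times4$ tensor of rank 6 has exactly two decompositions
\cite{CO}, and so has a general $2\times2\times2\times2\times2$ tensor
of rank 5 \cite{BC}.

Let $V_1,\dots,V_d$ be complex vector spaces of dimension $n$, where
$$(n,d,r,m)=(4,3,7,3)\qquad\hbox{or}\qquad(n,d,r,m)=(2,5,6,2).$$
In both cases $r$ is the rank of a general tensor in
$V_1\otimes\dots\otimes V_d$, by \cite{Li} and \cite{CGG}. Put
$X=\PP(V_1)\times\dots\times\PP(V_{d-1})$, a variety of dimension $2m$.
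Our projective spaces parameterize lines. We prove

\bigskip\noindent
{\bf Theorem.} {\it To a general $f\in V_1\otimes\dots\otimes V_d$ is
associated a $K3$ surface $S_f$, whose points $z$ define subvarieties
$Y_z\subset X$, together with a birational map
$$Hilb_mS_f\dashrightarrow VSP(f,r).$$
It sends a general $\{z_1,\dots,z_m\}$ to the unique decomposition of
$f$ whose projection to $X$ is $Y_{z_1}\cap\dots\cap Y_{z_m}$.

For $4\times4\times4$ tensors, $S_f$ is a smooth quartic in $\PP^3$,
and these surfaces have $18$ moduli. For
$2\times2\times2\times2\times2$ tensors, $S_f$ is the minimal
resolution of a surface of degree $(2,2,2)$ in $(\PP^1)^3$ with at most
rational double points, and these surfaces have $16$ moduli.}

\bigskip\noindent
{\bf Corollary 1.} {\it In both cases $VSP(f,r)$ is irreducible and
birational to a hyperk\"ahler manifold. In particular it is not
uniruled. For a very general $4\times4\times4$ tensor, the
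transcendental part of $H^2$ of this manifold is not isomorphic, as a
rational Hodge structure, to that of the determinantal quartic
$\{\det f(x)=0\}\subset\PP(V_1^*)$.}

\bigskip\noindent
{\bf Corollary 2.} {\it The multiplication tensor of the quaternions
has real border rank $8$, and $8$ is a typical rank of real
$4\times4\times4$ tensors.}

\bigskip
Over $\CC$ the quaternion tensor is that of $2\times2$ matrix
multiplication, whose border rank is 7 \cite{La}. Note two limits of
the Theorem. It is birational: we do not claim that the closure in the
Hilbert scheme is smooth. Also, unlike the family of \cite{IR2}, our
two families are not locally complete as polarized families.

\bigskip\noindent
{\bf Proof of the Theorem.} We construct a $2r$-dimensional family $P$
of subvarieties $Y_z\subset X$, and show that those apolar to $f$ form
a $K3$ surface (Lemmas 1 and 2). Then we show that $r$ general points
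of $X$ are, in a canonical way, the intersection of $m$ members of $P$
(Lemmas 3 and 4). A comparison of dimensions gives the birational map,
and Lemma 5 counts the moduli.

The idea of cutting out decompositions by apolar varieties that are
parameterized by a $K3$ surface comes from \cite{IR}, where pairs of
quartic scrolls are used for special cubics. For $n=4$ the map $\sigma$
below is a family of the skew flattenings that give Strassen's
equations \cite{St}. The use of kernels of such maps to locate
decompositions is the nonabelian apolarity of \cite{OO}.

\bigskip
The two formats are the solutions of $(n-1)(d-2)=3$. Thus
$$T=\PP(V_1)\times\dots\times\PP(V_{d-2})$$
is a threefold, $\PP^3$ or $(\PP^1)^3$. Let $h_i$ be the hyperplane
class of $\PP(V_i)$ and put $h=h_1+\dots+h_{d-2}$, so that $K_T=-nh$.
The Euler sections define a bundle $Q$ on $T$, of rank $n(d-2)-1=d$ and
with $c_1(Q)=nh$:
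\begin{equation}\label{euler}
0\to\cO_T\to\bigoplus_{i=1}^{d-2}V_i\otimes\cO_T(h_i)\to Q\to0 .
\end{equation}
If $p\in T$ is represented by vectors $p_i\in V_i$, then
$$Q_p=(V_1\oplus\dots\oplus V_{d-2})/\langle p_1+\dots+p_{d-2}\rangle.$$

Let $\pi:P=\PP(Q\otimes V_{d-1}^*)\to T$ be the projective bundle, with
tautological subbundle $\cO(-\xi)$. It has dimension $nd+2=2r$. Its
points are the pairs $z=(p,\beta)$, where $\beta:V_{d-1}\to Q_p$ is a
nonzero linear map up to scalars. On $P$ we have the rank $d$ bundle
$N=\wedge^{d-1}Q\otimes\cO(\xi-h)$ and the map
\begin{gather*}
e:V_1\otimes\dots\otimes V_{d-1}\otimes\cO_P\to N,\\
e_z(v_1\otimes\dots\otimes v_{d-1})
=v_1\wedge\dots\wedge v_{d-2}\wedge\beta(v_{d-1}).
\end{gather*}
We define
$$Y_z=\{v\in X\mid e_z(v)=0\},\qquad
S_f=\{z\in P\mid(e_z\otimes1)(f)=0\}.$$
So $S_f$ is the zero scheme of a section of $N\otimes V_d$. Clearly
\begin{equation}\label{apolar}
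f=\sum_j u_j\otimes c_j\ \hbox{ with all }[u_j]\in Y_z
\quad\Longrightarrow\quad z\in S_f .
\end{equation}
The expression $(e_z\otimes1)(f)$ is linear in $\beta$, so it defines a
map of bundles of rank $nd$ on $T$,
$$\sigma:Q\otimes V_{d-1}^*\to\wedge^{d-1}Q(-h)\otimes V_d .$$
The fiber of $S_f$ over $p$ is $\PP(\ker\sigma_p)$. Since
$c_1(\wedge^{d-1}Q(-h))=(n+1)h$, the determinant of $\sigma$ is a
section of $\cO_T(nh)=\cO_T(-K_T)$.

\bigskip\noindent
{\bf Lemma 1.} {\it For general $f$, the map $e_z$ is surjective at
every $z\in S_f$. If $n=4$, then moreover $\dim\ker\sigma_p\le1$ for
all $p\in T$.}

\medskip\noindent
{\bf Proof.} Let first $n=4$, so that $Q_p=V_1/p$. If $\beta$ has rank
at least 2, then $Q_p\wedge{\rm im}\,\beta=\wedge^2Q_p$ and $e_z$ is
surjective. If $\beta=q\otimes y$ and $z\in S_f$, then the matrix
$f(y)\in V_1\otimes V_3$ lies in $\langle p,q\rangle\otimes V_3$, so it
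has rank at most 2. This is impossible: the matrices $f(y)$ form a
general $\PP^3$ in $\PP^{15}$, and those of rank at most 2 have
codimension 4.

Now consider a pencil $\langle\beta_1,\beta_2\rangle$ of maps
$V_2\to Q_p$ with no member of rank one, and the map
$(e_{\beta_1},e_{\beta_2}):V_1\otimes V_2\to(\wedge^2Q_p)^{\oplus2}$.
If this map is surjective, then requiring the pencil to lie in
$\ker\sigma_p$ imposes 24 linear conditions on $f$, while $p$ and the
pencil depend on only $3+20$ parameters.

If it is not surjective, there is a nonzero pair
$(q_1,q_2)\in Q_p^{\oplus2}$ with
$q_1\wedge\beta_1+q_2\wedge\beta_2=0$. The vectors $q_1,q_2$ are
independent, since no member has rank one. Hence they span a 2-space
$\Pi$, which is the image of both $\beta_i$. A 2-dimensional space of
pairs in $\Pi^{\oplus2}$ contains a nonzero dependent pair, so the
relation is unique up to scalars, and we get $5\cdot4=20$ conditions on
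$f$. The relation says that the pencil is the image of the map
$\Pi^*\to\Pi\otimes V_2^*$ given by an element of
$S^2\Pi\otimes V_2^*$. So there are at most $3+2+11=16$ parameters.
Thus neither case occurs for general $f$.

\medskip
Let now $n=2$. Complete $p_i$ to a basis $p_i,p_i'$ of
$V_i\subset Q_p$ and put $\omega_i=p_i\wedge p_i'$, for $i=1,2,3$. The
map $V_1\otimes V_2\otimes V_3\to\wedge^3Q_p$ kills
$p_1\otimes p_2\otimes p_3$, and the images of the other seven basis
vectors are independent. Therefore the annihilator of its image in the
10-dimensional space $\wedge^2Q_p$ is
$\Omega=\langle\omega_1,\omega_2,\omega_3\rangle$. The three products
$\omega_i\wedge\omega_j$, $i<j$, are independent, so every decomposable
element of $\Omega$ is a multiple of a single $\omega_i$.

The annihilator of the image of $e_z$ is
$\{w\in Q_p\mid\beta(V_4)\wedge w\subset\Omega\}$. Suppose it contains
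$w\ne0$. Then $\beta(V_4)\wedge w$ is a linear space of decomposable
elements of $\Omega$, so it is $0$ or some $\CC\omega_i$. This leaves
two cases, and we show that neither occurs on $S_f$.

(a) $\beta(V_4)\subset V_i$ for some $i$, say $i=1$. Then
$v_1\wedge\beta(v_4)=b(v_1,v_4)\,\omega_1$ for a nonzero bilinear form
$b$. The kernel of $V_2\otimes V_3\to\wedge^2(Q_p/V_1)$ is spanned by
$p_2\otimes p_3$, so $z\in S_f$ means that the contraction $f(b)$ lies
in $p_2\otimes p_3\otimes V_5$. But the contractions $f(b)$ form a
general $\PP^3$ in $\PP(V_2\otimes V_3\otimes V_5)=\PP^7$, which does
not meet the Segre threefold.

(b) $\beta=q\otimes y$, with $q$ in none of the $V_i$. Then the
annihilator above is $\CC q$. So the map
$v_1\otimes v_2\otimes v_3\mapsto v_1\wedge v_2\wedge v_3\wedge q$ has
a 4-dimensional kernel $K$, and $z\in S_f$ means that
$f(y)\in K\otimes V_5$. These are 8 linear conditions on $f$. Let
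$\Pi\subset V_1\oplus V_2\oplus V_3$ be the preimage of $\CC q$. For
$(u_1,u_2,u_3)\in\Pi$ we have $u_1\otimes u_2\otimes u_3\in K$. If
$\Pi$ projects isomorphically to each $V_i$, then $K$ is therefore the
span of a smooth curve of degree $(1,1,1)$ in $(\PP^1)^3$, and such
curves depend on 6 parameters. The other pairs $(p,[q])$ form a proper
closed subset of the 7-fold $\PP(Q)$. So in all the pairs $([y],K)$
depend on at most $7<8$ parameters. \qed

\noindent
{\bf Lemma 2.} {\it For general $f$, $S_f$ is a $K3$ surface. It is the
minimal resolution of $\bar S_f=\{\det\sigma=0\}\subset T$, which has
at most rational double points. If $n=4$, then $S_f\cong\bar S_f$.}

\medskip\noindent
{\bf Proof.} On the open set where $e$ is surjective, the bundle
$N\otimes V_d$ is generated by the sections that come from tensors. By
Lemma 1 and Bertini's theorem, $S_f$ is smooth of pure dimension 2, or
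empty. Furthermore
$$c_1(N\otimes V_d)=nd\,\xi+n(n+1)h=-K_P,$$
so $S_f$ has trivial canonical bundle.

In the Koszul resolution of $\cO_{S_f}$, the term
$\wedge^j(N\otimes V_d)^*$ restricts to a sum of copies of $\cO(-j)$ on
each fiber $\PP^{nd-1}$ of $\pi$. So all its direct images vanish for
$0<j<nd$. The last term is $\omega_P$, whose only direct image is
$R^{nd-1}\pi_*\omega_P=\omega_T$. We obtain $R^i\pi_*\cO_{S_f}=0$ for
$i>0$, and an exact sequence
$$0\to\omega_T\to\cO_T\to\pi_*\cO_{S_f}\to0 .$$
Hence $h^0(\cO_{S_f})=1$ and $h^1(\cO_{S_f})=0$, and $S_f$ is a $K3$
surface. The sequence also shows that $S_f$ maps birationally onto a
normal integral anticanonical divisor with rational singularities. This
divisor has the same support and the same class as $\bar S_f$, so the
two coincide. For $n=4$ the map is bijective by Lemma 1, hence an
isomorphism. \qed

We turn to sets of $r$ points in $X$. Both $Sym^rX$ and $Sym^mP$ have
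dimension $2mr$, and the next two lemmas identify them birationally.

For $n=4$, a general $Y_z$ is the fiber product of two projections
$\PP^3\dashrightarrow\PP^2$. Common plane projections of two
configurations in $\PP^3$, including the case of seven points, are
studied by Ottaviani and Thomas \cite{OT}. The three solutions below
correspond by Gale duality to those of the classical seven point
problem for two planes. We give a direct argument, since we also need
that the three solutions determine the points.

\bigskip\noindent
{\bf Lemma 3.} {\it Let $n=4$. There is a birational map
$\Phi:Sym^7X\dashrightarrow Sym^3P$ such that
$\Gamma=\bigcap_{z\in\Phi(\Gamma)}Y_z$ for general $\Gamma$. If the
$V_i$ have real structures, then $\Phi$ commutes with complex
conjugation.}

\medskip\noindent
{\bf Proof.} Let $\Gamma=\{([a_j],[b_j])\}_{j=1,\dots,7}$. Evaluation
at the vectors $a_j$ and $b_j$ embeds $V_1^*$ and $V_2^*$ in the
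algebra $R=\CC^7$. Consider the linear map
$$\mu:R\to{\rm Hom}(V_1^*,R/V_2^*),\qquad
\mu(t)(x)=tx\ \ {\rm mod}\ V_2^* .$$
The maps of rank one form a Segre variety
$\Sigma\cong\PP^3\times\PP^2\subset\PP^{11}$ of degree 10. It contains
the images of the seven primitive idempotents of $R$.

If $\mu(t)$ has rank one, its kernel is $p^\perp=Q_p^*$ for a point
$p\in\PP(V_1)$, and multiplication by $t$ maps $Q_p^*$ to $V_2^*$. The
transposed map $\beta:V_2\to Q_p$ satisfies $\beta(b_j)=t_ja_j$ mod
$p$. So if $\beta\neq0$, then $z=(p,\beta)$ is a point of $P$ with
$\Gamma\subset Y_z$. We claim that for general $\Gamma$:

\smallskip
(i) $\mu$ is injective, and $\PP(\mu(R))=\PP^6$ meets $\Sigma$
transversally in 10 points;

(ii) the three points other than the idempotents give
$z_1,z_2,z_3\in P$ for which the nine bilinear equations of
$Y_{z_1},Y_{z_2},Y_{z_3}$ are independent.

\smallskip\noindent
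Condition (i) is open. Where it holds, the three residual points form
an \'etale triple cover, so (ii) is open too. It is enough to give one
example.

Let $R=\CC[\tau]/(\tau^7-1)$ be the algebra of functions on the seventh
roots of unity. Let $V_1^*$ and $V_2^*$ have the bases $x_k=\tau^{-k}$
and $y_k=\tau^k$, for $k=0,1,2,4$. With the basis
$\tau^3,\tau^5,\tau^6$ of $R/V_2^*$ we have
$$\mu\Big(\sum_{k=0}^6s_k\tau^k\Big)=
\begin{pmatrix}
s_3&s_4&s_5&s_0\\
s_5&s_6&s_0&s_2\\
s_6&s_0&s_1&s_3
\end{pmatrix},$$
so $\mu$ is injective. If this matrix has rank one, then
$$s_5^2=s_0s_3,\qquad s_3^2=s_0s_6,\qquad s_6^2=s_0s_5 .$$
If $s_0=1$, then all rows and the last three columns are nonzero, so
$s_5\ne0$. The equations give $s_5^7=1$, and $s_5$ determines the
matrix. These solutions are therefore the seven idempotents, up to
scalars. If $s_0=0$, then $s_3=s_5=s_6=0$, and exactly one of
$s_1,s_2,s_4$ is nonzero. So the intersection consists of 10 distinct
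points, and (i) follows from B\'ezout's theorem.

For $t=\tau$, the variety $Y_z$ is defined by the minors of
$$\begin{pmatrix}x_0&x_1&x_4\\y_1&y_0&y_4\end{pmatrix},$$
that is, by
$$x_0y_0-x_1y_1,\qquad x_0y_4-x_4y_1,\qquad x_1y_4-x_4y_0 .$$
For $t=\tau^2$ and $t=\tau^4$ one multiplies all indices by 2 and by 4
modulo 7. Give $x_ky_l$ the weight $l-k$ mod 7. Three of the nine forms
have weight zero, namely $x_0y_0-x_ky_k$ for $k=1,2,4$, and they are
independent. The other six have the six distinct nonzero weights. This
proves (ii).

Put $\Phi(\Gamma)=\{z_1,z_2,z_3\}$. This does not depend on the choice
of the vectors $a_j,b_j$ or on their order, and it commutes with
conjugation. Seven general points impose independent conditions on the
16 bilinear forms. So by (ii) the nine equations define the linear span
$\langle\Gamma\rangle\subset\PP^{15}$. Since $X$ has codimension 9, the
trisecant lemma gives
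$$Y_{z_1}\cap Y_{z_2}\cap Y_{z_3}=\langle\Gamma\rangle\cap X=\Gamma .$$
Thus $\Phi$ is generically injective. It is birational because its
source and target have the same dimension. \qed

For $n=2$, a point $z=(p,\beta)$ defines the 3-space
\begin{equation}\label{U}
U=\{(v_1,\dots,v_4)\in V_1\oplus\dots\oplus V_4\mid
v_1+v_2+v_3=\beta(v_4)\hbox{ in }Q_p\},
\end{equation}
up to rescaling the four summands. A point $([v_1],\dots,[v_4])$ lies
on $Y_z$ if and only if $U$ meets $\CC v_1\oplus\dots\oplus\CC v_4$
nontrivially. So for general $z$, the surface $Y_z$ is the image of the
quintic del Pezzo surface obtained by blowing up the centers of the
four projections $\PP(U)\dashrightarrow\PP(V_i)$.

The twofold ambiguity in recovering a plane from its projections to
lines is familiar in computer vision, see \cite{AO}. We derive what we
need from the classical self-association of the eight base points of a
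net of quadrics, see \cite{EP}.

\bigskip\noindent
{\bf Lemma 4.} {\it Let $n=2$. There is a birational map
$\Phi:Sym^6X\dashrightarrow Sym^2P$ such that
$\Gamma=\bigcap_{z\in\Phi(\Gamma)}Y_z$ for general $\Gamma$.}

\medskip\noindent
{\bf Proof.} Let $\Gamma=\{([v_{1j}],\dots,[v_{4j}])\}_{j=1,\dots,6}$
be general. Embed $V_4^*$ in $\CC^6$ by evaluation at the $v_{4j}$. Put
$H=\CC^6/V_4^*$, and let $w_j\in H$ be the images of the basis vectors.
These are the Gale transform of the $v_{4j}$. They are six general
points of $\PP(H)=\PP^3$, and $V_4^*$ is the space of linear relations
among them. For $i=1,2,3$, let $M_i\subset H^*\otimes V_i^*$ be the
pencil of bilinear forms that vanish at the six points $(w_j,v_{ij})$.

We first check that $M_1,M_2,M_3$ are general pencils. Start instead
with three general pencils. The $i$-th one defines in
$\PP(H)\times\PP(V_i)$ the graph of a ruling $\rho_i:G_i\to\PP(V_i)$ of
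a smooth quadric $G_i\subset\PP(H)$. The three quadrics meet in eight
distinct points. These points form a general divisor of a complete
linear system of degree 8 on the elliptic curve $E=G_1\cap G_2$, so any
seven of them are general points of $E$. In particular no four are
coplanar, and no line through two of them lies on $G_1$. The space
$H^*\otimes V_1^*$ cuts out on $G_1$ the six-dimensional space of forms
of bidegree $(2,1)$, which restricts injectively to the $(2,2)$-curve
$E$. So any six of the eight points impose independent conditions on
$H^*\otimes V_1^*$. By symmetry the same statements hold for $i=2,3$.
Hence three general pencils do arise from six points as above, and for
general $\Gamma$ the $M_i$ have all the properties just listed.

Write $G_1\cap G_2\cap G_3=\{[w_1],\dots,[w_6],[o_1],[o_2]\}$. These
eight points impose only seven conditions on quadrics, while any seven
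of them, being in linearly general position, impose independent
conditions. So there is a relation
$$\sum_{j=1}^6c_jw_j^2+c'o_1^2+c''o_2^2=0\quad\hbox{in }S^2H$$
with all coefficients nonzero. Contracting with a linear form $\ell$
that vanishes at $o_1$ and $o_2$, we get $\sum_jc_j\ell(w_j)w_j=0$.
Thus $\ell\mapsto(c_j\ell(w_j))_j$ is an isomorphism from
$\langle o_1,o_2\rangle^\perp$ to $V_4^*$. In other words, there is a
surjection
$$\pi_4:H\to V_4,\qquad\ker\pi_4=\langle o_1,o_2\rangle,\qquad
[\pi_4(w_j)]=[v_{4j}].$$

For $i=1,2,3$ and $k=1,2$, take the line of $G_i$ through $o_k$ that is
not a fiber of $\rho_i$. Projection from this line is a surjection
$\pi_{ik}:H\to V_i$ that induces $\rho_i$. The line contains no other
of the eight points, so $[\pi_{ik}(w_j)]=[v_{ij}]$. The maps
$\pi_{1k},\pi_{2k},\pi_{3k},\pi_4$ factor through
$U_k=H/\langle o_k\rangle$. With $\{k,l\}=\{1,2\}$, define
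$z_k=(p,\beta)\in P$ by
$$p_i=\pi_{ik}(o_l),\qquad
\beta(\pi_4(u))=\pi_{1k}(u)+\pi_{2k}(u)+\pi_{3k}(u)\in Q_p
\quad(u\in H).$$
The 3-space (\ref{U}) of $z_k$ is then $U_k$, embedded by these four
maps. Taking $u=w_j$ shows that $\Gamma\subset Y_{z_k}$. We put
$\Phi(\Gamma)=\{z_1,z_2\}$.

The pair $\{z_1,z_2\}$ determines $\Gamma$. Indeed, it determines $U_1$
and $U_2$ with their four projections, up to scalars. Hence it
determines $H=U_1\times_{V_4}U_2$, the points $o_1,o_2$, and the maps
$\pi_{ik}$ and $\pi_4$. The kernels of $\pi_{i1}$ and $\pi_{i2}$ are
disjoint lines of $G_i$, so $G_i$ is the quadric
$\{\pi_{i1}(u)\wedge\pi_{i2}(u)=0\}$. We recover the $[w_j]$ as the
remaining six points of $G_1\cap G_2\cap G_3$, and $\Gamma$ as their
image in $X$.

So $\Phi$ is generically injective, and therefore birational. In
particular $(z_1,z_2)$ is a general pair. For general $z$ we have
$Y_z\cdot h_ih_j=1$ when $i\ne j$, so $Y_z$ has class
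$\sum_{i<j}h_ih_j$ in $(\PP^1)^4$ and $Y_z^2=6$. By Kleiman's
transversality theorem for $PGL_2^4$, the intersection
$Y_{z_1}\cap Y_{z_2}$ consists of six points. It therefore equals
$\Gamma$. \qed

We can now construct the birational map of the Theorem. Let $D$ be the
variety of unordered $r$-tuples of tensors of rank one. It is
irreducible of dimension $r(d(n-1)+1)=n^d+2m$, and the sum map
$D\to V_1\otimes\dots\otimes V_d$ is dominant. For general $f$ its
fiber $D_f$ has pure dimension $2m$, and is birational to $VSP(f,r)$.

Let $D^0\subset D$ be the dense open set of tuples whose projection
$\Gamma\subset X$ consists of $r$ linearly independent points and lies
in a fixed open set where $\Phi$ is injective and
$\Gamma=\bigcap_{z\in\Phi(\Gamma)}Y_z$. Since $D\setminus D^0$ has
smaller dimension, $D_f^0=D_f\cap D^0$ is dense in $D_f$ for general
$f$. A point of $D_f^0$ is determined by $\Gamma$: in
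$f=\sum u_j\otimes c_j$ the $u_j$ are independent, so they determine
the $c_j$. By (\ref{apolar}) we have $\Phi(\Gamma)\subset S_f$. Thus
$\Phi$ defines an injective morphism
$$D_f^0\to Sym^mS_f .$$
By Lemma 2 the target is irreducible of dimension $2m$. So every
component of $D_f^0$ dominates it. By injectivity there is only one
component, and the morphism is birational. Its inverse is the map
described in the Theorem. It remains to count moduli.

\bigskip\noindent
{\bf Lemma 5.} {\it The surfaces $S_f$ have $n^d-d(n^2-1)-1$ moduli.
This number is $18$ for $n=4$ and $16$ for $n=2$.}

\medskip\noindent
{\bf Proof.} Let $G$ be the image of $\prod GL(V_i)$ in the linear
group of the space of tensors. It has dimension $d(n^2-1)+1$. We show
that $S_f$ determines a general $f$ up to countably many $G$-orbits,
and that the stabilizer of $f$ is finite.

Since $\cO_T(h_i-nh)$ is acyclic, each map $S_f\to\PP(V_i)$, $i\le
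d-2$, is given by a complete linear system. The cokernel $L$ of $\sigma$
is a Cohen--Macaulay sheaf of rank one on the normal surface
$\bar S_f$, so it is given by a Weil divisor class. The Picard group of
$S_f$ is countable. Hence $S_f$ determines the pair
$(\bar S_f\subset T,L)$ up to countably many choices and the action of
$\prod_{i\le d-2}GL(V_i)$.

Put $Q'=\wedge^{d-1}Q(-h)\cong Q^*((n-1)h)$. By (\ref{euler}), the
bundle $Q'^*\otimes Q$ has a resolution by sums of the line bundles
$$\cO((1-n)h),\qquad\cO(h_i+(1-n)h),\qquad\cO(h_i+h_j+(1-n)h).$$
All of them are acyclic, both on $\PP^3$ and on $(\PP^1)^3$. So
${\rm Ext}^*(Q',Q)=0$. Also by (\ref{euler}), an endomorphism of $Q$
lifts to an element of $\bigoplus{\rm End}(V_i)$ that preserves the
line spanned by the Euler section. Such an element is a scalar, so $Q$
and $Q'$ are simple. Therefore the isomorphisms between the sheaves $L$
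of two tensors correspond bijectively to the elements of
$GL(V_{d-1})\times GL(V_d)$ that carry one map $\sigma$ to the other.

Finally $\sigma$ determines $f$. Indeed, the kernel of
$V_1\otimes\dots\otimes V_{d-2}\to{\rm Hom}(Q_p,Q'_p)$ is spanned by
$p_1\otimes\dots\otimes p_{d-2}$, and these kernels have zero
intersection as $p$ varies. This proves the first assertion.

A $K3$ surface has no vector fields, so the identity component of the
stabilizer of $f$ acts trivially on $\bar S_f$, and hence on $T$. It
then acts through automorphisms of $L$. These are scalars, so by the
bijection above the identity component is trivial in $G$. This proves
the lemma, and with it the Theorem. \qed

\noindent
{\bf Proof of Corollary 1.} The manifold $Hilb_mS_f$ is hyperk\"ahler,
and the transcendental part of its $H^2$ is that of $S_f$, by \cite{B}.
Only the last assertion remains.

Let $n=4$. By Lemmas 1 and 2, the sheaf $M=L(-h)$ is a line bundle on
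the quartic $S_f$, with resolution
$$0\to T_{\PP^3}(-1)^{\oplus4}\to\Omega_{\PP^3}(2)^{\oplus4}\to M\to0.$$
So $\chi(M)=24-16=8$ and $\chi(M(-h))=0$. By Riemann--Roch, $M^2=12$
and $M\cdot h=10$. Thus $h$ and $M$ span a lattice of discriminant
$-52$. By Lemma 5 the periods of the $S_f$ fill an open subset of the
18-dimensional period domain of its orthogonal complement. So for very
general $f$, the transcendental Hodge structure of $S_f$ has rank 20,
and its only rational endomorphisms are scalars.

The determinantal quartic contains a curve of degree 6 and genus 3.
Together with the plane section, this curve spans a lattice of
discriminant $-20$. An isomorphism between the two transcendental Hodge
structures would force both to have rank 20. It would multiply the
intersection form by a rational number $c$, and hence the discriminant
by the square $c^{20}$. But $52/20$ is not a square. \qed

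\noindent
{\bf Proof of Corollary 2.} The quartic form $\det\sigma$ is defined
for every $4\times4\times4$ tensor $f$. We claim that it has a zero in
${\bf RP}^3$ whenever $f$ has real border rank at most 7.

If $f$ is a sum of seven general real tensors of rank one, then the
three points of $\Phi(\Gamma)$ are permuted by conjugation. So one of
them, say $(p,\beta)$, is real, and $\sigma_p(\beta)=0$ by
(\ref{apolar}). Since ${\bf RP}^3$ is compact, the existence of a real
zero passes to limits of such tensors. This proves the claim.

Let $V_1=V_2^*=V_3=\HH$, with the standard basis $e_0=1,e_1,e_2,e_3$.
The quaternion tensor is $f=\sum_{i=0}^3e_i\otimes\lambda(e_i)$, where
$\lambda$ denotes left multiplication. It is fixed when a unit
quaternion acts by left multiplication on both $V_1$ and $V_3$. This
action is transitive on ${\bf RP}^3$, so it suffices to look at
$p=e_0$. For $\beta=\sum_{j=1}^3e_j\otimes y_j$ we have
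$$\sigma_p(\beta)=\sum_{i,j=1}^3(e_i\wedge e_j)\otimes e_iy_j .$$
This vanishes only if $e_iy_j=e_jy_i$ for all $i\ne j$. Writing
$y_j=e_ju_j$, these equations become $u_i=-u_j$ for all $i\ne j$, and
so $\beta=0$. Hence $\det\sigma$ has no real zero, and the real border
rank of $f$ is at least 8. Equality holds because the real rank of $f$
is 8 \cite{dG}.

All real tensors near $f$ have rank at least 8, so some typical rank is
at least 8. The typical ranks form an interval that starts at the
complex generic rank \cite{BBO}, which is 7. Therefore 8 is typical.
\qed

\end{document}
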